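# From QFT to Boltzmann beyond the harmonic limit: freeze-in with anharmonic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar dark matter (DM) is in general a mixture of an oscillating condensate and particles produced by freeze-in. The existing derivation of Boltzmann equations for this mixture from quantum field theory (QFT) assumes that the oscillation is nearly harmonic. We remove this assumption. From the non-local equations of motion (EoMs) we derive closed Boltzmann equations for a homogeneous condensate on a periodic orbit of a general potential. No expansion in the anharmonicity is made, but parametric resonance must be absent or narrow. The particles are Floquet modes, and the condensate number is the action variable of the orbit, dressed by these modes. The equations conserve energy and obey an H-theorem. For the cosh and cosine potentials we obtain the leading collision kernels in closed form, at every amplitude and for every harmonic. The cosh condensate has no classical resonance, yet it evaporates in vacuum through five-to-three and higher processes, whose rate we give.

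## 1 Introduction and summary of the results

A light scalar field can form DM in two ways at once. Vacuum misalignment leaves a coherently oscillating condensate [1], and feeble couplings to the plasma create particles by freeze-in [2]. The two populations interact, so a relic abundance calculation has to evolve both. In non-equilibrium QFT they are described by the one- and two-point functions of the same field, whose EoMs contain integrals over the whole past.

Ai, Beniwal, Maggi and Marsh [3] reduced these EoMs to coupled Boltzmann equations, building on the multiple-scale analysis of Refs. [4]. Their derivation needs $\lambda\varphi^2\ll M^2$, so that the condensate is a pure cosine and the particles are plane waves of mass $M$. They left more general oscillations as an open problem. The restriction matters because a misaligned field is most anharmonic at early times, when the plasma is hottest. Correcting the frequency is not enough to lift it. Once the particle mass is strongly modulated, the gradient expansion fails for soft modes, and $\rho_\varphi/M$ is no longer the adiabatic invariant.

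Several ingredients of a more general theory exist. Sums over the harmonics of an anharmonic inflaton are standard in reheating, with free daughter particles [5], and cycle-averaged friction has been studied at large amplitude [6]. Floquet–Boltzmann equations are known for an external drive, which has no equation of its own [7]. Kinetic equations for a condensate and its excitations are well established for non-relativistic Bose gases [8]. Narrow resonance has been compared with diagrammatic decay rates on a fixed harmonic background [9]. The closest recent work in QFT is Ref. [10]. It localizes the two-particle-irreducible (2PI) equations by a gradient expansion inside the collision integral, still resolves each oscillation, and omits the collisions that involve the mean field. To our knowledge, neither the closed system below nor the amplitude (4) has been given before.

**Summary of the results.** Let the condensate $\varphi$ oscillate with frequency $\Omega$ and phase $\theta$. Its fluctuations have Floquet modes $u_k=e^{-i\omega_kt}p_k(\theta)$, with occupation numbers $f_k$. We derive

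$$\dot n_\varphi+3Hn_\varphi=-\int l\,dW,\tag{1a}$$

$$(\partial_t-Hk\partial_k)f_k=\int\sum_{i=1}^r s_i\,(2\pi)^3\delta^{(3)}(\mathbf k-\mathbf k_i)\,dW .\tag{1b}$$

Here $dW$ is the rate per volume of a process that takes $l\in\mathbb Z$ quanta from the condensate, creates ($s_i=+$) or annihilates ($s_i=-$) $r$ particles, and gives energy $\nu=l\Omega-\sum_is_i\omega_i$ to the plasma:

$$dW=\frac{|\mathcal M_l|^2}{r!}\,G_j\Big(\nu,-\sum_is_i\mathbf k_i\Big)\prod_{i=1}^r\frac{d^3k_i}{(2\pi)^3}f_i^{(s_i)},\qquad 
\mathcal M_l=\overline{e^{-il\theta}\,v_j(\varphi)\prod_ip_{k_i}^{(s_i)}} .\tag{2}$$

A bar denotes the cycle average, and $f^{(+)}=1+f$, $f^{(-)}=f$, $p^{(+)}=p$, $p^{(-)}=p^*$. The vertices $v_j$ and the correlators $G_j$ are defined in section 2. The integrals in Eqs. (1) include sums over $j$, $l$ and the $s_i$. Each narrow resonance band adds the term (21).

The number density of condensate quanta is

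$$n_\varphi=\frac{\overline{\dot\varphi^2}}{\Omega}+\frac1\Omega\int_{\mathbf k}\Big(f_k+\frac12\Big)\Big(2\,\overline{|\dot u_k|^2}-\omega_k\Big),\qquad \int_{\mathbf k}\equiv\int\frac{d^3k}{(2\pi)^3}.\tag{3}$$

The system is closed, because the orbit and modes in Eq. (2) are those of the classical oscillation with action $n_\varphi$.

For the cosh potential with decay constant $f_a$, the on-shell three-particle amplitude is, for odd $l$,

$$|\mathcal M_l|^2=\frac{\Omega^2\,|\mathbf k_1\times\mathbf k_2|^4}{8f_a^2\,Y_1Y_2Y_3\,\sinh^2\zeta},\qquad \zeta=\Omega\Big(l\tau-\sum_is_i\alpha_i\Big).\tag{4}$$

It vanishes for even $l$. The function $Y_k$ is algebraic, and $\tau$ and $\alpha_k$ are elliptic integrals of the first kind. For the cosine potential, $\sinh$ is replaced by $\cosh$.

As in Ref. [3], the Boltzmann equations are the leading order of an asymptotic expansion, and we do not claim a rigorous error bound. The H-theorem and Eq. (4) are exact consequences of Eqs. (1) and (2).

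Section 2 introduces the model and section 3 its non-local EoMs. Section 4 Markovianizes them, and section 5 obtains the Boltzmann equations and their general properties. Section 6 treats the cosh and cosine potentials, and section 7 concludes. Two appendices derive and check Eq. (4).

## 2 Overview of the model

We consider a real scalar coupled to a thermal plasma through a Hermitian operator $\mathcal O$,

$$\mathcal L/\sqrt{-g}=\tfrac12(\partial\Phi)^2-V(\Phi)-h(\Phi)\,\mathcal O+\mathcal L_{\rm plasma}.\tag{5}$$

The thermal mean of $\mathcal O$ is absorbed into $V$, which may therefore depend on the temperature $T$. The two-scalar model of Ref. [3] has a quartic $V$, $h=g\Phi^2/4$ and $\mathcal O=\chi^2-\langle\chi^2\rangle$. The Primakoff interaction has $h=g\Phi$ and $\mathcal O=F_{\mu\nu}\tilde F^{\mu\nu}/4$. The plasma enters through

$$G(\nu,\mathbf q)=\int d^4x\,e^{i\nu t-i\mathbf q\cdot\mathbf x}\langle\mathcal O(x)\mathcal O(0)\rangle\ge0,\qquad G(-\nu,-\mathbf q)=e^{-\nu/T}G(\nu,\mathbf q).\tag{6}$$

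Writing $\Phi=\varphi(t)+\phi$ gives vertices $v_j(\varphi)\,\phi^rX_j/r!$ of two kinds:

- *Self-interactions* have $X_j=1$, $v_j=V^{(r)}$ with $r\ge3$, and $G_j=(2\pi)^4\delta(\nu)\delta^{(3)}(\mathbf q)$.
- *Portal interactions* have $X_j=\mathcal O$, $v_j=h^{(r)}$ with $r\ge0$, and $G_j=G$.

The state is homogeneous and isotropic, and we make three assumptions.

1. *Weak coupling.* The loop parameter $\lambda\sim V''''$ is small, and we work to second order in $h$. The anharmonicity $\lambda\varphi^2/M^2$ is not assumed small.
2. *Slow evolution.* The classical orbit is periodic. The Hubble rate $H$, $\dot T/T$ and the collision rates are small compared with $\Omega$ and with the inverse decay time of the memory kernels. We write $\varepsilon$ for the largest of these ratios and of $\lambda$.
3. *No broad resonance.* Instability bands of the $\phi$ modes are absent, or narrow in the sense of section 4.2.

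Some form of the last assumption is unavoidable. An undamped band with growth rate $\mu\sim\Omega$ drains the condensate in a time of order $\mu^{-1}\ln(1/\lambda)$, which is much shorter than the kinetic time scale.

We keep the one-loop terms of the conservative dynamics, and work to first order in $H$, $\dot T$ and the memory terms. Vacuum terms are dimensionally regularized, and their one-loop counterterms only redefine $V$.

## 3 Non-local equations of motion

We use the 2PI effective action on the closed time path [11], truncated to two-vertex diagrams:

$$i\Gamma_2=-\frac12\sum_j\frac1{r!}\int_{\mathcal C}d^4x\,d^4y\;v_j(x)\,v_j(y)\,\Delta(x,y)^r\,G_j(x,y).\tag{7}$$

For the two-scalar model these are the non-local diagrams of Ref. [3]. Local diagrams shift the potential and the mass by $O(\varepsilon)$, and we account for them in section 4.1.

The cubic self-interaction and the portal vertices with $r\le1$ describe the leading processes. Vertices with more legs give the contact part of higher processes. As in Ref. [3], we omit the corresponding exchange graphs, which are suppressed when the squared momentum transfer exceeds $\lambda\varphi^2$.

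Let $D(x,y)=\langle\phi(x)\phi(y)\rangle$. Its spatial Fourier transform obeys $D_k(t',t)=D_k(t,t')^*$. Let $B^j_r(t,t';k)$ be the spatial Fourier transform of $D^rG_j/r!$, and define

$$\Pi_k(t,t')=\sum_{j:\,r\ge1}v_j(t)v_j(t')B^j_{r-1}(t,t';k),\qquad \mathcal I(t,t')=\sum_jv_j(t)v_j(t')B^j_r(t,t';0).\tag{8}$$

In flat space the stationarity conditions are the Kadanoff–Baym equations

$$\ddot\varphi+V'+\tfrac12V'''\!\int_{\mathbf k}D_k(t,t)=-2\sum_jv_j'(\varphi(t))\,{\rm Im}\!\int^tdt_1\,v_j(t_1)B^j_r(t,t_1;0),\tag{9a}$$

$$(\partial_t^2+k^2+V'')D_k(t,t')=-2\!\int^t\!dt_1\,{\rm Im}\Pi_k(t,t_1)\,D_k(t_1,t')+2\!\int^{t'}\!dt_1\,\Pi_k(t,t_1)\,{\rm Im}D_k(t_1,t').\tag{9b}$$

Set $\mathcal F_k={\rm Re}\,D_k$. Since ${\rm Im}\,D_k(t,t)=0$, replacing the upper limit $t'$ by $t$ changes Eq. (9b) only at order $(t-t')^2$. To that accuracy its real part is

$$(\partial_t^2+k^2+V'')\mathcal F_k(t,t')=J_k(t,t')\equiv-2\,{\rm Im}\int^tdt_1\,\Pi_k(t,t_1)D_k(t',t_1).\tag{10}$$

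We shall also need the energy balance. Define

$$\rho_G=\tfrac12\dot\varphi^2+V+\tfrac12\int_{\mathbf k}(\partial_t\partial_{t'}+k^2+V'')\mathcal F_k\big|_{t'=t},\qquad \rho_{\rm int}=2\,{\rm Im}\int^tdt_1\,\mathcal I(t,t_1).\tag{11}$$

By Eqs. (9a) and (10), $\dot\rho_G$ is $\dot\varphi$ times the right-hand side of (9a), plus $\int_{\mathbf k}\partial_{t'}J_k|_{t'=t}$. The first piece is $-2\,{\rm Im}\int^tdt_1\,\partial_t\mathcal I$ with the derivative acting only on $v_j(t)$. The second is the same expression with the derivative acting only on $D^r$. Because $\mathcal I(t,t)$ is real, it follows that

$$\frac d{dt}(\rho_G+\rho_{\rm int})=Q\equiv2\,{\rm Im}\int^tdt_1\,\partial_t^G\,\mathcal I(t,t_1),\tag{12}$$

where $\partial_t^G$ acts only on $G_j$. This identity is exact for the truncation (7), and $Q$ is the power supplied by the plasma. Expansion and cooling add the usual work terms:

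$$\frac d{dt}(\rho_G+\rho_{\rm int})+3H\Big[\dot\varphi^2+\int_{\mathbf k}\Big(\partial_t\partial_{t'}+\frac{k^2}3\Big)\mathcal F_k\Big]=Q+\dot T\Big(\partial_TV+\tfrac12\partial_TV''\!\int_{\mathbf k}\mathcal F_k\Big).\tag{13}$$

We have dropped products of $H$ or $\dot T$ with memory terms.

## 4 Markovianization

### 4.1 The two-point function: Floquet modes

On a periodic orbit, a stable mode satisfies

$$\ddot u_k+[k^2+V''(\varphi)]u_k=0,\qquad u_k=e^{-i\omega_kt}p_k(\theta),\qquad i(u_k^*\dot u_k-\dot u_k^*u_k)=1,\tag{14}$$

with $p_k$ periodic. We choose the branch $\omega_k=\overline{1/(2|u_k|^2)}$, which tends to $\sqrt{k^2+M^2}$ at zero amplitude.

We first find how $\omega_k$ responds to a change of background. The mode equation makes

$$\mathcal A=\overline{|\Omega\,\partial_\theta p-i\omega p|^2-(k^2+V'')|p|^2}$$

stationary in $p$, and $\mathcal A=0$ on solutions. The normalization in (14) says that $\partial_\omega\mathcal A=1$. The first term of $\mathcal A$ is homogeneous of degree two in $(\Omega,\omega)$, so $\Omega\,\partial_\Omega\mathcal A=2\overline{|\dot u|^2}-\omega$. Setting the total variation of $\mathcal A$ to zero gives

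$$\delta\omega_k=\overline{|u_k|^2\,\delta(k^2+V'')}-\Big(2\,\overline{|\dot u_k|^2}-\omega_k\Big)\frac{\delta\Omega}\Omega .\tag{15}$$

In particular, $\partial\omega_k/\partial k^2=\overline{|u_k|^2}$.

The operator $b_{\mathbf k}=i(u_k^*\dot\phi_{\mathbf k}-\dot u_k^*\phi_{\mathbf k})$ annihilates a Floquet particle. Its occupation number is the Lewis–Riesenfeld invariant [12],

$$f_k+\tfrac12=\Big[|u_k|^2\partial_t\partial_{t'}-\frac{d|u_k|^2}{dt}\,\partial_t+|\dot u_k|^2\Big]\mathcal F_k\Big|_{t'=t}.\tag{16}$$

Suppose for a moment that $u_k$ solves the mode equation on the true background. Differentiating (16) and using (10), all terms without $J_k$ cancel:

$$\dot f_k=\Big[2|u_k|^2\partial_{t'}-\frac{d|u_k|^2}{dt}\Big]J_k(t,t')\Big|_{t'=t}.\tag{17}$$

In an expanding universe we apply this to $a^{3/2}\phi$ at fixed comoving momentum, where $a$ is the scale factor. The left-hand side becomes $(\partial_t-Hk\partial_k)f_k$.

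The true background differs from a frozen classical orbit. The quantities $n_\varphi$, $k$ and $T$ drift, and loops shift the orbit and the mass. We continue to define $b_{\mathbf k}$ with the instantaneous Floquet mode, taking $\dot u_k$ at frozen parameters. The Wronskian is unchanged, so the transformation remains canonical. Each of these effects therefore adds a quadratic Hamiltonian

$$\delta_0\,b^\dagger b+\big(\delta_1e^{-2i\int\omega_kdt}\,bb+{\rm h.c.}\big),$$

where $\delta_{0},\delta_1=O(\varepsilon\Omega)$ are periodic in $\theta$.

The first term does not change $f_k$. The second contributes to $\dot f_k$ in proportion to $\delta_1\langle bb\rangle$. We take the pair correlator $\langle bb\rangle$ to vanish initially. Its sources, including the memory terms, are $O(\varepsilon)$ and oscillate at the frequencies $2\omega_k-l\Omega$. Unless one of these vanishes, $\langle bb\rangle$ stays $O(\varepsilon)$ and its effect on $\dot f_k$ is of second order. The exceptional momenta are treated in section 4.2.

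Within the memory time, $D_k$ obeys the mode equation in both arguments up to $O(\varepsilon)$. Its equal-time data are $f_k$, the canonical commutator and $\langle bb\rangle\simeq0$. With $u^{(+)}=u$ and $u^{(-)}=u^*$, these data fix

$$D_k(t,t_1)=\sum_{s=\pm}f_k^{(s)}\,u_k^{(s)}(t)\,u_k^{(s)}(t_1)^*+O(\varepsilon).\tag{18}$$

The Wronskian gives $[\,2|u|^2\partial_t-d|u|^2/dt\,]\,u^{(s)}=-is\,u^{(s)}$. Inserting (18) into (17) and averaging over a cycle, we obtain

$$(\partial_t-Hk\partial_k)f_k=\mathcal C_k\equiv\sum_{s=\pm}s\,f_k^{(s)}\;\overline{2\,{\rm Re}\int_{-\infty}^tdt_1\,\Pi_k(t,t_1)\,u_k^{(s)}(t)\,u_k^{(s)}(t_1)^*}.\tag{19}$$

We have not expanded in gradients of $V''(\varphi)$.

### 4.2 Narrow resonance bands

Consider a band at $2\omega_k=l\Omega$ with $k>0$, whose maximal growth rate remains $\mu\ll\Omega$ as the orbit evolves. The monodromy matrix of Eq. (14) is then close to $\pm1$. Removing the periodic factor by Floquet's theorem leaves the envelope equation

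$$i\dot b_{\mathbf k}=d\,b_{\mathbf k}+\mu\,b^\dagger_{-\mathbf k},\tag{20}$$

where $d=\omega_k-l\Omega/2$ is the detuning, extrapolated from outside the band.

Redshift sweeps each mode through the band at a rate $\dot d=O(\varepsilon\Omega^2)$, which we assume to be non-zero. We call the band narrow if $\mu^2\lesssim|\dot d|$. The crossing then takes a time of order $\varepsilon^{-1/2}/\Omega$, during which collisions are negligible.

With $d=\dot d\,t$, Eq. (20) becomes Weber's equation, $\ddot b+(\dot d^{\,2}t^2-\mu^2+i\dot d)\,b=0$. This is the bosonic Landau–Zener problem, whose Bogoliubov coefficient is known to satisfy $|\beta|^2=e^{\pi\mu^2/|\dot d|}-1$ [13]. The occupation number therefore jumps by $|\beta|^2(1+2f^{\rm in}_k)$, where $f_k^{\rm in}$ is its value before the crossing. Equivalently, $\mathcal C_k$ acquires the term

$$\mathcal C_k^{\rm band}=|\dot d|\,\delta(d)\,\Big(e^{\pi\mu^2/|\dot d|}-1\Big)\big(1+2f_k^{\rm in}\big).\tag{21}$$

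The pair correlation left behind oscillates rapidly in $k$ and drops out of momentum integrals.

If a band is closed at the classical level, the $O(\varepsilon)$ terms can open it with $\mu=O(\varepsilon\Omega)$. Such modes, like those near $k=0$, fill a vanishing fraction of phase space and can be neglected over times of order $1/(\varepsilon\Omega)$.

### 4.3 The condensate: averaged Lagrangian and energy balance

Averaging Eq. (9a) directly would require the small pair correlator, because it feeds back on $\varphi$ through the local term. We avoid this by using the energy balance. Following Whitham's method [14], introduce

$$L=\overline{\tfrac12\Omega^2(\partial_\theta\varphi)^2-V(\varphi)}-\int_{\mathbf k}\Big(f_k+\frac12\Big)\,\omega_k[\varphi,\Omega].\tag{22}$$

By Eq. (15), stationarity in the profile $\varphi(\theta)$ gives the left-hand side of Eq. (9a), with $D_k(t,t)=(2f_k+1)|u_k|^2$. The same equation shows that $\partial L/\partial\Omega$ is the quantity $n_\varphi$ of Eq. (3). Using $\overline{|\dot u|^2}=\overline{(k^2+V'')|u|^2}$, we also find

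$$\rho\equiv\overline{\rho_G}=\Omega\,n_\varphi-L .$$

This is a Legendre transform, so

$$d\rho=\Omega\,dn_\varphi+\int_{\mathbf k}\omega_k\,df_k+\overline{\Big(\partial_TV+\tfrac12\partial_TV''\!\int_{\mathbf k}\mathcal F_k\Big)}\,dT.\tag{23}$$

To one-loop order, only first variations about the classical orbit are needed. They give

$$\rho=\rho_{\rm cl}(n_\varphi)+\int_{\mathbf k}\Big(f_k+\frac12\Big)\omega_k(n_\varphi),$$

where $\rho_{\rm cl}$ is the classical energy as a function of the action. This relation assigns a value of $n_\varphi$ to the true, slowly evolving state.

Now average Eq. (13). The term $\rho_{\rm int}$ is of first order and is periodic with slowly varying coefficients, so its averaged derivative is of second order. The $\dot T$ terms cancel by Eq. (23). By Eqs. (3) and (15), the square bracket averages to

$$\Omega n_\varphi+\int_{\mathbf k}\Big(f_k+\frac12\Big)\Big(\omega_k+\frac k3\,\partial_k\omega_k\Big)=\Omega n_\varphi-\frac13\int_{\mathbf k}\omega_k\,k\,\partial_kf_k ,$$

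where we integrated by parts. The last term combines with $\partial_tf_k$ into $\mathcal C_k$, and we arrive at

$$\Omega\,(\dot n_\varphi+3Hn_\varphi)=\overline Q-\int_{\mathbf k}\omega_k\,\mathcal C_k .\tag{24}$$

The second term in Eq. (3) is a loop correction, but it cannot be dropped. It changes at a rate of order $\dot f_k$, which is the order of the collision terms themselves.

## 5 Boltzmann equations for particles and condensates

### 5.1 Collision terms

Insert Eq. (18) into $\Pi_k$. The $r-1$ internal lines and the external mode in Eq. (19) combine with the vertex into

$$v_j(\varphi(t))\prod_{i=1}^ru_{k_i}^{(s_i)}(t)=\sum_l\mathcal M_l\,e^{-i(\sum_is_i\omega_i-l\Omega)t}.\tag{25}$$

This is multiplied by its complex conjugate at $t_1$, and by the factor $e^{-i\nu(t-t_1)}$ from $G_j$. The cycle average removes cross terms between different $l$. The remaining time integral is

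$$2\,{\rm Re}\int_0^\infty dt\;e^{-i(\sum_is_i\omega_i+\nu-l\Omega)t}=2\pi\,\delta\Big(\sum_is_i\omega_i+\nu-l\Omega\Big).$$

Symmetrizing over the legs turns $1/(r-1)!$ into $\sum_i1/r!$. The result is Eq. (1b), with the rate (2).

The same steps apply to Eq. (12), where $\partial_t^G$ supplies a factor $-i\nu$. Hence

$$\overline Q=-\int\nu\,dW,\qquad \int_{\mathbf k}\omega_k\,\mathcal C_k=\int(l\Omega-\nu)\,dW .\tag{26}$$

Substituting into Eq. (24) gives Eq. (1a). A narrow band has $\omega_k=l\Omega/2$, so it adds $-\frac l2\int_{\mathbf k}\mathcal C_k^{\rm band}$ to the right-hand side.

### 5.2 Entropy and the direction of dissipation

Reversing a process means $(s_i,l,\nu)\to(-s_i,-l,-\nu)$. This conjugates $\mathcal M_l$, so Eq. (6) gives

$$\frac{dW}{dW^{\rm rev}}=e^{\nu/T}\prod_i\Big(\frac{1+f_i}{f_i}\Big)^{s_i}.$$

The particles have entropy density $\mathcal S=\int_{\mathbf k}[(1+f)\ln(1+f)-f\ln f]$, and the plasma gains entropy $\nu/T$ in each process. Using Eq. (1b) and pairing each process with its reverse,

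$$\dot{\mathcal S}+3H\mathcal S+\frac1T\int\nu\,dW=\frac12\int(dW-dW^{\rm rev})\ln\frac{dW}{dW^{\rm rev}}\ \ge0 .\tag{27}$$

The band terms only increase $f_k$, and hence $\mathcal S$. At fixed $T$ and $H=0$, Eqs. (23), (24) and (27) show that the free energy $\rho-T\mathcal S$ never increases.

If the particles are thermal, $f_k=(e^{\omega_k/T}-1)^{-1}$, the ratio of rates is $e^{l\Omega/T}$. Then

$$\dot n_\varphi+3Hn_\varphi=-\sum_{l>0}l\,\big(1-e^{-l\Omega/T}\big)W_l\le0,\tag{28}$$

where $W_l$ is the total rate at harmonic $l$. Thermal surroundings therefore cannot amplify the condensate at any amplitude.

### 5.3 The quasi-harmonic limit

For $\varphi=A\cos Mt$ and plane-wave modes, $p_k=(2\omega_k)^{-1/2}$. The second term of Eq. (3) vanishes, and $n_\varphi=MA^2/2$. A vertex proportional to $\varphi^l$ has $|\mathcal M_{\pm l}|^2\propto(n_\varphi/2M)^l$. The harmonics $l=\pm1$ and $l=\pm2$ thus give the terms $\hat{\mathcal C}_\pi n_\varphi$ and $2\hat{\mathcal C}_vn_\varphi^2$ of Ref. [3].

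The normalization also agrees. For $h=g\Phi^2/4$ we have $\mathcal M_2=(g/4)(n_\varphi/2M)$, and the correlator of $\chi^2$ is twice the two-body phase space. The coefficient of $(n_\varphi/2M)^2$ is then $\frac12(g/2)^2$, as found there.

For $k^2\lesssim\lambda A^2$ the modes are not plane waves even when $\lambda A^2\ll M^2$. They contain a second harmonic, $p_k\simeq(\mathsf u_k+\mathsf v_ke^{2i\theta})/\sqrt{2M}$, and Eq. (3) becomes

$$n_\varphi=\tfrac12MA^2+\int_{\mathbf k}(2f_k+1)|\mathsf v_k|^2 .$$

In this limit the dressing is the familiar Bogoliubov depletion [8].

## 6 Exact collision terms: the cosh and cosine potentials

### 6.1 Orbits and modes

In units $M=1$, consider

$$V=f_a^2\,[\cosh(\Phi/f_a)-1]\qquad\text{or}\qquad V=f_a^2\,[1-\cos(\Phi/f_a)].$$

The first is a known DM model [15], and the second describes axions. Let $x_0$ be the amplitude of $\varphi/f_a$. In both cases $w=V''(\varphi)$ obeys

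$$\dot w^2=P(w)\equiv2(w^2-1)(w_0-w),\qquad w=2\gamma^2{\rm dn}^2(\gamma t,\kappa)-1,\tag{29}$$

with the following parameters.

| | $w_0$ | $\gamma$ | $\kappa$ | $f_aV'''$ | $\pi n_\varphi/8f_a^2$ |
|---|---|---|---|---|---|
| cosh | $\cosh x_0$ | $\cosh\frac{x_0}2$ | $\tanh\frac{x_0}2$ | $\sinh x_0\,{\rm cn}\,{\rm dn}$ | $\gamma(K-E)$ |
| cosine | $\cos x_0$ | $1$ | $\sin\frac{x_0}2$ | $-2\kappa\,{\rm sn}\,{\rm dn}$ | $E-(1-\kappa^2)K$ |

Here $K$ and $E$ are the complete elliptic integrals of modulus $\kappa$, and primes denote the complementary modulus. The function $w$ has periods $\pi/\Omega$ and $2i\tau$, where

$$\Omega=\frac{\pi\gamma}{2K},\qquad\tau=\frac{K'}\gamma .$$

The mode equation is Lamé's equation, whose solution is classical [16]. Define

$$c=w_0+2k^2,\qquad Y_k=\tfrac14\sqrt{-P(c)},\qquad\alpha_k=\int_c^\infty\frac{dw}{\sqrt{-P(w)}} .\tag{30}$$

Then

$$u_k=\sqrt R\,\exp\Big(-i\!\int\frac{dt}{2R}\Big),\qquad R=\frac{c-w}{4Y_k}.\tag{31}$$

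Indeed, this form solves Eq. (14) if $2R\ddot R-\dot R^2+4(k^2+w)R^2=1$. With $\dot w^2=P$ and $\ddot w=P'/2$, that condition is the Taylor expansion of the cubic $P(c)$ about $w$.

A mode is stable when $c>\max(1,w_0)$.

- For the cosh potential this holds for every $k>0$, so assumption 3 is satisfied at every amplitude. This is the counterpart of the known vanishing of $2\to n$ threshold amplitudes [17].
- For the cosine it holds for $k>\sin(x_0/2)$, above the single instability band [18].

At the edge of the stable range, $R$ has one zero in each period $\pi/\Omega$. The phase advances by $\pi$ there, so $\omega_k=\Omega$. Equation (15) then determines the dispersion relation:

$$\frac{d\omega_k}{dk^2}=\frac{c+1-2\gamma^2E/K}{4Y_k}.\tag{32}$$

For the cosh potential, soft modes are phonons with $\omega_k-\Omega\simeq k\,(1-E/K)/\kappa$.

### 6.2 The three-particle amplitude

On shell, the integrand of $\mathcal M_l$ is periodic in real time and is multiplied by a constant under $t\to t+2i\tau$. It has one pole in each period cell, so a single residue determines the amplitude. Appendix A shows that this residue is proportional to the squared area of the momentum triangle, and derives Eq. (4).

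Equation (4) covers every channel $l\varphi+\phi\leftrightarrow\phi\phi$ and $l\varphi\leftrightarrow\phi\phi\phi$. For the cosine it applies when all three momenta are stable. It vanishes for collinear momenta, as expected from integrability in one spatial dimension. Appendix B checks it against perturbation theory for $l=1$ and $l=3$.

### 6.3 Evaporation in vacuum

Take the cosh potential with $h=0$, $H=0$ and initially $f_k=0$. Only the channels $l\varphi\to\phi\phi\phi$ contribute at leading order. Since $\omega_k$ increases from $\Omega$ to infinity, the open ones are exactly $l=5,7,9,\dots$ Using $d^3k_1d^3k_2=8\pi^2k_1k_2k_3\,dk_1dk_2dk_3$, the initial evaporation rate is

$$\dot n_\varphi=-\frac{\Omega^2}{192\pi^3f_a^2}\sum_{l=5,7,\dots}l\int\prod_{i=1}^3\frac{k_i\,dk_i}{Y_i}\;\delta\Big(\sum_i\omega_i-l\Omega\Big)\frac{|\mathbf k_1\times\mathbf k_2|^4}{\sinh^2\zeta}.\tag{33}$$

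The integral runs over all triangles with sides $k_i$. Because $\alpha_k\le\tau$, we have $\zeta\ge(l-3)\Omega\tau$, and the sum converges exponentially.

The condensate is thus linearly stable, but evaporates at every non-zero amplitude. For small $x_0$, the $l=5$ term dominates and $\dot n_\varphi\propto-n_\varphi^5$. A quartic potential instead gives the $n_\varphi^4$ law of four-to-two annihilation [19].

### 6.4 The Primakoff interaction

For $h=g\Phi$, the amplitudes are $g$ times the Fourier coefficients $\varphi_l$ of the orbit and $p_{k,l}$ of the modes. Equations (1) give the portal terms

$$\mathcal C_k=g^2\sum_{l\ {\rm even}}|p_{k,l}|^2\,\Xi_{k,l},\qquad \Xi_{k,l}=(1+f_k)\,G(l\Omega-\omega_k,k)-f_k\,G(\omega_k-l\Omega,k),\tag{34}$$

$$\dot n_\varphi+3Hn_\varphi=-g^2\sum_{l\ {\rm odd}}l\,|\varphi_l|^2\,G(l\Omega,0)-g^2\sum_{l\ {\rm even}}l\int_{\mathbf k}|p_{k,l}|^2\,\Xi_{k,l}.\tag{35}$$

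The weights are

$$|p_{k,l}|^2=\frac{\Omega^2}{2Y_k\sinh^2[\Omega(l\tau-\alpha_k)]},\qquad|\varphi_l|^2=\frac{4f_a^2}{l^2\sinh^2(l\Omega\tau)}.\tag{36}$$

The first is derived in appendix A and holds for both potentials. The second follows from the standard Fourier series of the Jacobi functions [16], with $\sinh\to\cosh$ for the cosine. The usual freeze-in rate $g^2G(-\omega_k,k)/2\omega_k$ is therefore replaced by a sum over sidebands. Each sideband particle changes the condensate number by $-l$.

For the cosine, the instability band reaches $k=0$ and is not covered by section 4.2. Equation (34) involves only one mode, so it still holds for $k>\sin(x_0/2)$ as long as the unstable modes do not back-react. Their drain on the condensate is not included in Eq. (35).

## 7 Summary and conclusions

We have derived Boltzmann equations for an oscillating condensate and its particles without assuming that the oscillation is nearly harmonic. Floquet modes replace the gradient expansion, and the exact 2PI energy balance replaces the expansion of the condensate about a harmonic orbit. The equations satisfy an H-theorem and reduce to those of Ref. [3] at small amplitude. At late times the modes become plane waves, and the cold DM density is $M(n_\varphi+\int_{\mathbf k}f_k)$.

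For the cosh potential the leading kernels are explicit at every amplitude within weak coupling. For the axion potential they are explicit outside its one instability band. The derivation does not cover broad resonance, a band attached to $k=0$, inhomogeneous condensates, or portal couplings beyond second order. We have not solved the equations numerically.

## Appendix A: Amplitudes from residues

**The imaginary period.** The function $w$ has one double pole per cell, at $t=i\tau$. The series given below shows that $u_k$ is meromorphic there. Since $\dot u/u=(\dot R-i)/2R$ is doubly periodic,

$$u^{(s)}(t+2i\tau)=e^{2s\eta}\,u^{(s)}(t),$$

where $u^{(-)}(t)=u(t^*)^*$. On the line $\gamma t=K+iy$, $R$ is positive and periodic. Integrating $\dot u/u$ along this line shows that $\eta$ is real.

We claim that

$$\eta_k=\tau\omega_k-\Omega\alpha_k.\tag{37}$$

The first-order formula (15), applied along the two periods, shows that $d\omega/dk^2$ and $\tau^{-1}d\eta/dk^2$ are the averages of $R$ in the real and imaginary directions. The corresponding averages of $w$ are $2\gamma^2E/K-1$ and $2\gamma^2(1-E'/K')-1$. By Legendre's relation, $EK'+E'K-KK'=\pi/2$, they differ by $2\Omega/\tau$. Therefore

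$$\frac{d(\eta-\tau\omega)}{dk^2}=\frac{\Omega}{2Y}=-\Omega\,\frac{d\alpha}{dk^2}.$$

At the edge of the stable range, $\eta=0$, $\omega=\Omega$ and $\alpha=\tau$. This fixes the integration constant and proves Eq. (37). On shell it follows that $\sum_is_i\eta_i=\zeta$.

**Expansions at the pole.** Let $z=t-i\tau$ and $g_2=1+w_0^2/3$. The equation $\ddot w=-3w^2+2w_0w+1$ gives

$$w=-\frac2{z^2}+\frac{w_0}3-\frac{g_2}{10}z^2+\dots$$

Up to a constant phase, $f_aV'''=\sqrt{w^2-1}$, so

$$f_aV'''=\frac2{z^2}\Big[1-\frac{w_0}6z^2+\Big(\frac{g_2}{20}-\frac18\Big)z^4+\dots\Big].\tag{38}$$

With $\xi=k^2+w_0/3$, the mode equation gives

$$u^{(s)}=\frac{N_s}z\Big[1+\frac\xi2z^2+a_sz^3+\Big(\frac{g_2}{40}-\frac{\xi^2}8\Big)z^4+\dots\Big],\tag{39}$$

where $a_s$ is a free constant. The product $u^{(+)}u^{(-)}=R$ requires $N_+N_-=1/2Y$. Reflection in the real axis gives $N_-=e^{-2\eta}N_+^*$. Hence $|N_s|=e^{s\eta}/\sqrt{2Y}$.

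**The residue.** The function $I=V'''\prod_iu_{k_i}^{(s_i)}$ has a pole of order five. Its residue is set by the $z^4$ coefficient in the product of the square brackets. The constants $a_s$ do not enter, because no bracket has a linear term.

Write $\Lambda(\xi)=\sum_i\xi_i^2-2\sum_{i<j}\xi_i\xi_j$. The coefficient is

$$-\frac{\Lambda(\xi)}8-\frac{w_0}{12}\sum_i\xi_i+\frac{g_2-1}8=-\frac{\Lambda(k^2)}8=\frac12|\mathbf k_1\times\mathbf k_2|^2 .$$

The first equality uses $\Lambda(\xi)=\Lambda(k^2)-\frac23w_0\sum_ik_i^2-\frac13w_0^2$, and the second uses momentum conservation. All explicit dependence on the amplitude has cancelled, and

$$|{\rm Res}\,I|=\frac{e^\zeta\,|\mathbf k_1\times\mathbf k_2|^2}{f_a\sqrt{8Y_1Y_2Y_3}}.\tag{40}$$

**The contour integral.** Under $t\to t+\pi/\Omega$, $V'''$ changes sign and $p_k$ is unchanged. Thus $\mathcal M_l$ vanishes for even $l$. For odd $l$, the on-shell $I$ has period $\pi/\Omega$, and $\mathcal M_l=(\Omega/\pi)\int_0^{\pi/\Omega}I\,dt$.

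Under $t\to t+2i\tau$, the product ${\rm cn}\,{\rm dn}$ is even and ${\rm sn}\,{\rm dn}$ is odd. So $I$ is multiplied by $\pm e^{2\zeta}$, with the upper sign for the cosh potential. Integrating around a period cell, the vertical sides cancel and

$$(1\mp e^{2\zeta})\,\mathcal M_l=2i\Omega\,{\rm Res}\,I .$$

Together with Eq. (40), this is Eq. (4) and its cosine counterpart. If $\zeta=0$ in the cosh case, the residue vanishes too, and Eq. (4) is read as a limit.

For $p_{k,l}$ with even $l$, apply the same argument to $u_k\,e^{i(\omega_k-l\Omega)t}$. By Eq. (37) its multiplier is $e^{2\Omega(l\tau-\alpha_k)}$, and its residue has modulus $e^{\Omega(l\tau-\alpha_k)}/\sqrt{2Y_k}$. This gives the first formula in Eq. (36).

## Appendix B: Checks at small amplitude

As $x_0\to0$ at fixed $k$, we have $e^{-\Omega\tau}\to x_0/8$, $e^{\alpha_k}\to(1+\omega_k)/k$ and $Y_k\to k^2\omega_k$. Put $y_i=s_i\omega_i-1$, so that $\sum_iy_i=l-3$ and $k_i^2=y_i(y_i+2)$. With $e_2=\sum_{i<j}y_iy_j$ and $e_3=y_1y_2y_3$,

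$$|\mathbf k_1\times\mathbf k_2|^2=(l-1)^2\Big[e_2-\frac{(l-3)^2}4\Big]-2l\,e_3 .$$

For $l>0$, Eq. (4) becomes

$$f_a\sqrt{8\omega_1\omega_2\omega_3}\;|\mathcal M_l|=2\Big(\frac{x_0}8\Big)^l\,\frac{|\mathbf k_1\times\mathbf k_2|^2}{|e_3|}.\tag{41}$$

For $l=1$ the right-hand side is $x_0/2$. This is the contact amplitude $\lambda A/2$ of the quasi-harmonic theory, multiplied by $f_a$.

For $l=3$ it is $(x_0/2)^3\,|e_2/8e_3-3/16|$. To compute this directly for the cosh potential, set $Z=(x_0/2)e^{i\theta}$ and keep the highest harmonic at each order in $x_0$. The orbit and the modes are

$$\frac\varphi{f_a}=Z+\frac{Z^3}{48},\qquad f_aV'''=Z+\frac{3Z^3}{16},\qquad\sqrt{2\omega_i}\,p_i^{(s_i)}=1-\frac{Z^2}{8y_i}.$$

The $Z^3$ coefficient of the product is $\frac3{16}-\frac18\sum_i1/y_i=\frac3{16}-e_2/8e_3$, in agreement with Eq. (41).
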